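# A short proof of the Hersh–Stadnyk theorem on generalized recursive atom orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hersh and Stadnyk proved that their atom reordering process turns every generalized recursive atom ordering of a finite bounded poset into a recursive atom ordering. They deduced that eight forms of lexicographic shellability are equivalent. We prove the first theorem by performing all the reorderings at once and checking, in a few lines, that no rooted interval changes its first atom. One explicit labeling then gives the eight equivalences. The proofs are self-contained, and they apply to nongraded posets and to partially ordered label sets.

## 1. Introduction

Throughout, $P$ is a finite poset with least element $\hat0$ and greatest element $\hat1\ne\hat0$. It need not be graded.

Björner and Wachs proved that $P$ is CL-shellable if and only if it admits a recursive atom ordering (RAO) [1, Theorem 3.2], [2, Theorem 5.11]. Kozlov [6] introduced CC-labelings, which we describe using Hersh's topological ascents [3]. Hersh and Stadnyk introduced generalized recursive atom orderings (GRAOs) and proved the following two theorems. All terms are defined in Sections 2 and 3.

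**Theorem A** [5, Theorem 4.11]. *Every RAO is a GRAO, and the atom reordering process transforms every GRAO into an RAO. In particular, $P$ admits a GRAO if and only if it admits an RAO.*

**Theorem B** [5, Theorem 6.4]. *If $P$ admits one of the following, then it admits all of them, and each can be constructed explicitly from any other:*

1. *an RAO;*
2. *a GRAO;*
3. *a CL-labeling;*
4. *a CL-labeling with the UE property;*
5. *a self-consistent CC-labeling;*
6. *a CC-labeling with the UE property;*
7. *a self-consistent TCL-labeling;*
8. *a TCL-labeling with the UE property.*

Lacina and Stadnyk [7] later showed that CC-shellability and TCL-shellability are equivalent and do not imply CL-shellability. So self-consistency cannot be dropped.

### The previous proof

The only earlier proof I know is the one in [5]. There, Theorem A rests on eleven auxiliary results (3.8, 3.9, 3.11–3.13, 4.1 and 4.5–4.9) and on the Björner–Wachs theorem. The argument has four stages:

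- A case analysis shows that certain swaps of adjacent atoms preserve the GRAO property.
- Several inductions show that reordering commutes with restriction and preserves first atoms.
- Reduced words and the weak order on the symmetric group are used to factor the reordering into permitted swaps.
- A final induction shows that the result is an RAO.

### What is new

The new contribution is the proof, which simplifies [5] in three ways.

1. We write the GRAO axioms using only the first atom of each rooted interval. Any change that preserves first atoms then preserves the axioms automatically. This removes the swaps, the case analysis and the reduced words.
2. We reorder at all roots simultaneously, using the original ordering. Preservation of first atoms then follows from one application of each axiom, with no induction and no auxiliary lemma.
3. One closed formula, (3) below, turns a GRAO into a labeling of all six types in Theorem B. The Björner–Wachs theorem is reproved along the way, not assumed.

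Several ideas come from earlier work. That reordering preserves first atoms and the sets $F$ below is shown in [5, Lemma 4.7 and Corollary 4.10]. First atoms are also the basic data of the recursive first atom sets of [7]. Giving low labels to the elements of $F$ is the idea of [1]. Lemma 1 below collects elementary facts from [5, Sections 5 and 6], with essentially the same proofs, and Proposition 2 streamlines [5, Theorem 6.3]. None of these results is assumed.

## 2. Atom orderings and Theorem A

### Definitions

The poset $P$ *admits an RAO* if it has length 1, or if its atoms have an order $a_1,\dots,a_t$ satisfying the following two conditions.

- **(i)** Each $[a_j,\hat1]$ admits an RAO in which the atoms lying above some $a_i$ with $i<j$ come first.
- **(ii)** If $i<j$ and $a_i,a_j<y$, then there are $k<j$ and $z$ with $a_j\lessdot z\le y$ and $a_k<z$.

A *GRAO* is defined in the same way, with (i) replaced by the following.

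- **(i′)** Each $[a_j,\hat1]$ admits a GRAO with this property: whenever $a_j\lessdot x\lessdot w$ and some atom of $[a_j,w]$ lies above one of $a_1,\dots,a_{j-1}$, the first atom of $[a_j,w]$ also lies above one of them.

We now unfold the recursion. A *root* is a saturated chain $r$ starting at $\hat0$, and $|r|$ is its number of edges. **The top element of $r$ is always called $u$.** If $u\lessdot a$, then $ra$ is the root obtained by appending $a$. For $v>u$, the *rooted interval* $[u,v]_r$ is the interval $[u,v]$ together with $r$.

The recursion chooses, for every root $r$, a linear order $<_r$ on the elements covering $u$. Such a family $\Omega=(<_r)$ is a *chain-atom ordering*. As in [5], we regard an RAO or a GRAO as the whole family. Put

$$f(r,v)=\text{the $<_r$-first atom of }[u,v],$$

$$F(ra)=\{z : a\lessdot z,\ f(r,z)\ne a\},$$

and let $F=\emptyset$ at the trivial root $\hat0$. Thus $F(ra)$ consists of the elements covering $a$ that lie above some $b<_r a$.

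Conditions (ii), (i) and (i′) now read as follows, respectively, for all roots $r$ and all $a\gtrdot u$.

- **(A)** If $y>a$ and $f(r,y)\ne a$, then some element of $F(ra)$ is $\le y$.
- **(R)** $F(ra)$ is an initial segment of $<_{ra}$.
- **(G)** If $a\lessdot x\lessdot w$ and some element of $F(ra)$ is $\le w$, then $f(ra,w)\in F(ra)$.

An RAO is a chain-atom ordering satisfying (A) and (R). A GRAO is one satisfying (A) and (G). Note that *the sets $F$ and the conditions (A) and (G) depend on $\Omega$ only through $f$.*

To *promote* a subset of a linearly ordered set is to move it to the front, keeping the order within the subset and within its complement. The *atom reordering process* [5, Algorithm 4.3] leaves the order at the trivial root unchanged and works upward. At the root $ra$ it promotes the set $F(ra)$, computed from the already modified order at $r$.

### Proof of Theorem A

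If an initial segment of $<_{ra}$ contains an atom of $[a,w]$, then it contains the first one. So (R) implies (G), and every RAO is a GRAO.

Let $\Omega$ be a GRAO, and let $f$ and $F$ refer to $\Omega$. Form $\Omega'$ by promoting $F(r)$ in $<_r$ for all roots $r$ at once. Let $f'$ be the first-atom function of $\Omega'$.

**Claim: $f'=f$.**

Nothing changes at the trivial root. Take a root $ra$ and an element $y>a$, and put $b=f'(ra,y)$.

If $b\notin F(ra)$, then no atom of $[a,y]$ was promoted, so $b=f(ra,y)$.

Now let $b\in F(ra)$, and suppose that $b\ne f(ra,y)$. Then $[a,y]$ has at least two atoms, so $b<y$. By (A) there is $w\in F(rab)$ with $w\le y$. This means that $a\lessdot b\lessdot w$ and that $c=f(ra,w)$ precedes $b$ in $\Omega$. Since $b\in F(ra)$, condition (G) gives $c\in F(ra)$. Hence $c$ still precedes $b$ in $\Omega'$. But $c$ is an atom of $[a,y]$, which contradicts the choice of $b$. The claim follows.

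By the claim, $\Omega'$ has the same sets $F$ as $\Omega$ and satisfies (A). These sets are initial segments in $\Omega'$ by construction, so (R) holds. Thus $\Omega'$ is an RAO.

Finally, the atom reordering process outputs $\Omega'$. Its output agrees with $\Omega'$ at the trivial root. If it agrees at $r$, then the set it promotes at $ra$ is $F(ra)$, because $f'=f$. So it also agrees at $ra$. ∎

## 3. Labelings and Theorem B

### Definitions

A *chain-edge labeling* $\lambda$ assigns a label $\lambda(r,a)$, in some fixed poset, to each root $r$ and each $a\gtrdot u$. A *chain of* $[u,v]_r$ will always mean a maximal chain $u\lessdot a\lessdot z\lessdot\cdots\lessdot v$ of that interval. Its *word* is $(\lambda(r,a),\lambda(ra,z),\dots)$. A segment of the chain is rooted by $r$ followed by the part of the chain leading up to it.

One chain *precedes* another if its word is strictly smaller in dictionary order. A chain of $[u,v]_r$ is *first* if it precedes all the others.

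A segment $u\lessdot a\lessdot z$ with root $r$ is an *ascent* if $\lambda(r,a)<\lambda(ra,z)$. It is a *topological ascent* if it is the first chain of $[u,z]_r$. A chain is *(topologically) ascending* if all its two-edge segments are (topological) ascents.

Each of the following properties of $\lambda$ is a requirement on every rooted interval $[u,v]_r$.

- **CL:** There is exactly one ascending chain, and it is first.
- **TCL:** There is a first chain, and no other chain is topologically ascending.
- **CC:** There is exactly one topologically ascending chain. The words of the chains are distinct, and none is a prefix of another.
- **UE:** Some atom $a$ of $[u,v]$ satisfies $\lambda(r,a)<\lambda(r,b)$ for all other atoms $b$ of $[u,v]$.
- **Self-consistent:** There is a first chain. If $a$ is its atom and $b$ is another atom of $[u,v]$, then in every $[u,v']_r$ containing $a$ and $b$, all chains through $a$ precede all chains through $b$.

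**Lemma 1.** *A labeling with the UE property is self-consistent. A CL-labeling is a TCL-labeling with the UE property.*

*Proof.* Assume UE. Starting at $u$, repeatedly take the edge with least label that stays in $[u,v]$. The resulting chain has a smaller label than any other chain at the step where they diverge, so it is first. The rest of self-consistency follows from $\lambda(r,a)<\lambda(r,b)$.

Assume CL. A topological ascent is a first chain, hence an ascent. So a topologically ascending chain is ascending, hence first. This gives TCL.

For UE, we may assume that $[u,v]$ has at least two atoms. Let $u\lessdot a\lessdot z\lessdot\cdots$ be the first chain, and let $b\ne a$ be an atom. Let $C=(u\lessdot b\lessdot z'\lessdot\cdots)$ continue along the ascending chain of $[b,v]_{rb}$. Comparing words gives $\lambda(r,a)\le\lambda(r,b)$. If equality held, we would have

$$\lambda(r,b)=\lambda(r,a)<\lambda(ra,z)\le\lambda(rb,z'),$$

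and $C$ would be a second ascending chain. ∎

### Greedy chains and breaks

Fix a chain-atom ordering. The *greedy chain* of $[u,v]_r$ steps from $u$ to $a=f(r,v)$, then to $f(ra,v)$, and so on until it reaches $v$. Call a segment $u\lessdot a\lessdot z$ with root $r$ a *break* if $z\in F(ra)$. Greedy chains have no breaks, because $f(r,v)=a$ and $a\lessdot z\le v$ imply $f(r,z)=a$.

Say that a labeling *matches* the ordering if every $[u,v]_r$ has a first chain and that chain passes through $f(r,v)$. When $u\lessdot a\lessdot z$, this segment is the only chain of $[u,z]$ through $a$. So for a matching labeling,

$$\text{a two-edge segment is a topological ascent}\iff\text{it is not a break.}\tag{1}$$

### From a labeling to a GRAO

**Proposition 2.** *Every self-consistent CC-labeling or self-consistent TCL-labeling matches a GRAO.*

*Proof.* For $a$ and $b$ covering $u$, write $a\prec_r b$ if, in $[u,\hat1]_r$, all chains through $a$ precede all chains through $b$. This is a strict partial order. Let $<_r$ be any linear extension of it. By self-consistency with $v'=\hat1$, the labeling matches this chain-atom ordering.

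Under either CC or TCL, a rooted interval has at most one topologically ascending chain. By (1), every chain other than the greedy one therefore has a break.

Suppose that $u\lessdot a<y$ and $f(r,y)\ne a$. Prepend $u$ to the greedy chain of $[a,y]_{ra}$. The result is a nongreedy chain of $[u,y]_r$, so it has a break. That break can only consist of its first two edges. Hence

$$f(r,y)\ne a\ \Longrightarrow\ f(ra,y)\in F(ra).\tag{2}$$

This gives (A). It also gives (G), because an element of $F(ra)$ that is $\le w$ forces $f(r,w)\ne a$. ∎

### From a GRAO to a labeling

**Proposition 3.** *Let $\Omega$ be a GRAO, and let $p(r,a)$ be the position of $a$ in $<_r$. Order $\mathbb Z\times\mathbb Z$ lexicographically and define*

$$\mu(r,a)=\begin{cases}(-|r|,\ p(r,a))&\text{if }a\in F(r),\\[2pt] (+|r|,\ p(r,a))&\text{if }a\notin F(r).\end{cases}\tag{3}$$

*Then $\mu$ is both a CL-labeling and a CC-labeling. Its ascents are exactly the two-edge segments that are not breaks.*

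*Proof.* Let $\Omega'$ be the RAO constructed in Section 2. It has the same $f$ and $F$ as $\Omega$, hence the same greedy chains and breaks.

At each root, $\mu$ increases strictly along the order given by $\Omega'$. So greedy chains are first, and (1) applies. Also, two chains of a rooted interval have different labels at the step where they diverge. Their words are therefore distinct, and neither is a prefix of the other.

Since $|ra|>|r|$, we have $\mu(r,a)<\mu(ra,z)$ exactly when $\mu(ra,z)$ has the plus sign, that is, when $z\notin F(ra)$. Thus ascents, topological ascents and non-breaks all coincide.

Greedy chains have no breaks, so it remains to show that every nongreedy chain of $[u,v]_r$ has one. Consider the last step at which the chain does not take the first available atom. After absorbing the earlier steps into the root, the chain begins $u\lessdot a$ with $a\ne f(r,v)$. Then $a<v$, and the next element of the chain is $z=f(ra,v)$. By (A), some element of $F(ra)$ is $\le v$. By (R) for $\Omega'$, it follows that $z\in F(ra)$. So $u\lessdot a\lessdot z$ is a break. ∎

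### Proof of Theorem B

Items 1 and 2 are equivalent by Theorem A. Given a GRAO, the labeling $\mu$ is of all six types 3–8, by Proposition 3 and Lemma 1. Conversely, by Lemma 1, a labeling of any of the types 3–8 is self-consistent and is CC or TCL. Proposition 2 then produces a GRAO. Every step is an explicit construction. ∎

## 4. A consequence of the formula

Start with a self-consistent CC- or TCL-labeling $\lambda$, and apply Propositions 2 and 3. By (1), the result is a CL-labeling whose ascents are exactly the topological ascents of $\lambda$.

This is especially concrete in the following case. Suppose that $P$ is graded and that $\lambda$ is a CC-labeling whose labels $\lambda(u,a)$ do not depend on the root. Suppose also that the labels are totally ordered and are distinct on the edges going up from any one element.

The GRAO of Proposition 2 then orders the elements covering $u$ by their labels. The proof of Proposition 3 uses $p$ only to compare edges at the same root, so we may replace $p$ by $\lambda$. Hence

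$$\mu(r,a)=\bigl(\pm\operatorname{rank}(u),\ \lambda(u,a)\bigr)$$

is a CL-labeling. The sign is minus exactly when $r$ ends with an edge $t\lessdot u$ such that $t\lessdot u\lessdot a$ is not a topological ascent of $\lambda$. Each label thus depends only on its own edge and the one before it.

The labeling of the dual uncrossing poset by Hersh and Kenyon [4] is of this kind; the distinctness of its labels is checked in the proof of [5, Theorem 7.1]. That theorem states that the poset is CL-shellable, and the formula above gives such a labeling in closed form.
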